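\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\As}{\mathscr{A}}
\newcommand{\Ns}{\mathscr{N}}
\newcommand{\Vs}{\mathscr{V}}
\newcommand{\Lm}{\mathsf{L}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\eu}{\mathrm{e}}

\begin{document}

\title[HWM on $\T$ with Hermitian symmetric targets]{The half-wave maps equation on $\T$ with Hermitian symmetric targets: \\ Global well-posedness in $H^{1/2}$ and almost periodicity}
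\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the half-wave maps equation
\[
\pt_t U=-\frac i2[U,|D|U]
\]
on the torus for maps into an adjoint orbit $\Oc$ of a compact simple Lie group. When $\Oc$ is a complex Grassmannian, G\'erard and Lenzmann proved global well-posedness in the energy space $H^{1/2}$ and almost periodicity in time. We extend both theorems to every Hermitian symmetric orbit. This includes the exceptional spaces of type $E_6$ and $E_7$, where the identity $U^2=1$ behind their Lax operator is unavailable. The solutions are unique among all weak solutions of bounded energy, and the flow preserves rationality and smoothness.

For almost periodicity this class of targets is optimal: every other adjoint orbit carries a smooth global solution that is not recurrent.

The proof rests on a quadratic Toeplitz pencil. Its Wiener--Hopf factorization gives an explicit formula, with a non-self-adjoint Lax operator, which holds for all weak solutions.
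\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation of the problem}
The half-wave maps equation $\pt_t\mathbf u=\mathbf u\times|D|\mathbf u$ for maps into $\mathbb S^2$ goes back to \cite{ZS,LS}. On $\T=\R/2\pi\Z$, the operator $|D|$ multiplies the $n$-th Fourier coefficient by $|n|$. In matrix form, the equation and its energy are
\begin{equation}\tag{HWM}\label{HWM}
\pt_tU=-\frac i2[U,|D|U],\qquad E[U]=\frac12\sum_{n\in\Z}|n|\,|\wh U_n|^2 .
\end{equation}
G\'erard and Lenzmann \cite{GL3} consider Hermitian matrices with $U^2=1$, that is, maps into a complex Grassmannian. They show that the flow on rational maps extends to a continuous, energy-preserving flow on $H^{1/2}$, and that all its trajectories are almost periodic. Their proof builds on the Lax pair of \cite{GL1}, on the rational theory of \cite{GL2}, and on an explicit formula of the type found in \cite{Ge} for the Benjamin--Ono equation. Well-posedness at the energy level on the real line was obtained afterwards in \cite{TT,GL4}, again for Grassmannian targets.

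Since \eqref{HWM} involves only a Lie bracket, it makes sense on every adjoint orbit of a compact Lie group. In this paper we determine the orbits on which well-posedness and almost periodicity hold together.

\subsection{Adjoint orbits as targets}
Let $\kf$ be a compact simple Lie algebra, $\gf$ its complexification, and $d=\dim\gf$. Through the adjoint representation we regard $\gf$ as an algebra of $d\times d$ matrices in which $i\kf$ consists of Hermitian matrices. Let $K\subset\mathrm U(d)$ be the corresponding compact connected group. For $\Lambda\in i\kf\setminus\{0\}$, the target is the generalized flag manifold
\[
\Oc=\{k\Lambda k^{-1}:k\in K\}.
\]
We call $\Oc$ \emph{Hermitian symmetric} if $\Lambda$ has exactly one positive eigenvalue. By the scaling $U\mapsto cU(ct)$ we may, and always do, take this eigenvalue to be $2$. Then
\begin{equation}\label{cubic}
U^3=4U,\qquad [U,[U,[U,X]]]=4[U,X]\qquad (U\in\Oc,\ X\in\gf).
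\end{equation}
These orbits are the irreducible Hermitian symmetric spaces of compact type \cite{He}: the complex Grassmannians, the complex quadrics, $\mathrm{Sp}(n)/\mathrm U(n)$, $\mathrm{SO}(2n)/\mathrm U(n)$, and
\[
E_6/(\mathrm{Spin}(10)\cdot\mathrm U(1)),\qquad E_7/(E_6\cdot\mathrm U(1)).
\]
On them, the right-hand side of \eqref{HWM} is the complex structure applied to the tangential part of $|D|U$. The equation does not depend on the representation of $\gf$, so the setting of \cite{GL3} is the case $\kf=\mathfrak{su}(n)$.

For the classical spaces, $\Lambda$ has only two eigenvalues in the defining or the spin representation. They therefore lie inside Grassmannians and inherit the Lax operator of \cite{GL1,GL3}. The two exceptional spaces have no such representation; see \cite{Sa}. For comparison, integrable Schr\"odinger-type systems on all Hermitian symmetric spaces have been known since \cite{FK}.

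\subsection{Lax structure}
Let $\Oc$ be Hermitian symmetric. We replace the linear pencil $\lambda-U$ of the Grassmannian case by a quadratic pencil and its companion matrix,
\begin{equation}\label{pencil}
p_\lambda(U)=\lambda^2-\lambda U+\tfrac12U^2-1,\qquad
\Lm(U)=\begin{pmatrix}U&1\\ 1-\frac12U^2&0\end{pmatrix}.
\end{equation}
Write $U_\pm=\sum_{\pm n>0}\wh U_n\eu^{in\theta}$. We shall see that smooth solutions satisfy
\begin{equation}\label{laxintro}
(\pt_t+\lambda\pt_\theta)\,p_\lambda(U)=-(\pt_\theta U_-)\,p_\lambda(U)-p_\lambda(U)\,\pt_\theta U_+ .
\end{equation}
Let $\Pi$ be the projection onto the Hardy space $L^2_+$ of functions with nonnegative frequencies. Let $T_af=\Pi(af)$ be the Toeplitz operator with symbol $a$, and let $S$ be multiplication by $z=\eu^{i\theta}$. Our Lax operator is
\[
L_U=T_{\Lm(U)}\quad\text{on}\quad\Hs=L^2_+(\T;\C^d)\oplus L^2_+(\T;\C^d).
\]
It is bounded but not self-adjoint. We also use the maps $\iota,b_U:\C^d\to\Hs$ given by $\iota\xi=(\xi,0)$ and $b_U=S^*L_U\iota$.

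\section{Main results}

\subsection{Global well-posedness in $H^{1/2}$}
A \emph{weak solution} on an interval $I$ is a map $U\in C(I;L^2)$ with values in $H^{1/2}(\T;\Oc)$ and locally bounded energy which solves \eqref{HWM} in the sense of distributions. A map on $\T$ is \emph{rational} if its entries are rational functions of $z$.

\begin{thm}[GWP in $H^{1/2}$]\label{thm:gwp}
Let $\Oc$ be Hermitian symmetric. For each $U_0\in H^{1/2}(\T;\Oc)$ there is a weak solution $t\mapsto\Phi_t(U_0)$ on $\R$ with initial datum $U_0$. Every weak solution with this datum, on any interval containing $0$, coincides with it. Moreover:
\begin{enumerate}
\item[(i)] \underline{Continuity}: $\Phi:\R\times H^{1/2}(\T;\Oc)\to H^{1/2}(\T;\Oc)$ is continuous.
\item[(ii)] \underline{Conservation laws}: The mean and the energy of $\Phi_t(U_0)$ do not depend on $t$.
\item[(iii)] \underline{Group property}: $\Phi_{t+s}=\Phi_t\circ\Phi_s$.
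\item[(iv)] \underline{Rationality}: If $U_0$ is rational, so is $\Phi_t(U_0)$ for all $t$.
\item[(v)] \underline{Smoothness}: If $U_0\in C^\infty(\T;\Oc)$, the solution lies in $C^\infty(\R\times\T)$.
\end{enumerate}
\end{thm}

For Grassmannians this contains \cite[Theorem 2.1]{GL3}. The flow is given by a formula of the same shape as in that paper.

\begin{thm}[Explicit formula]\label{thm:ef}
Let $\Oc$ be Hermitian symmetric, $U_0\in H^{1/2}(\T;\Oc)$ and $U(t)=\Phi_t(U_0)$. Then
\[
\wh U_n(t)=\iota^*\big(\eu^{-itL_{U_0}}S^*\big)^nL_{U_0}\,\iota\qquad\text{for } n\ge0,\ t\in\R .
\]
\end{thm}

\subsection{Long-time behavior of solutions}

\begin{thm}[Almost periodicity]\label{thm:ap}
Let $\Oc$ be Hermitian symmetric and $U_0\in H^{1/2}(\T;\Oc)$. Then $t\mapsto\Phi_t(U_0)$ is almost periodic with values in $H^{1/2}$. In particular, the trajectory is recurrent and relatively compact in $H^{1/2}$.
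\end{thm}

\begin{thm}[Rational data]\label{thm:rat}
If in addition $U_0$ is rational, then $\Phi_t(U_0)=\mathbf G(t\omega)$ for some $\omega\in\R^r$ and some continuous map $\mathbf G:\T^r\to H^{1/2}(\T;\Oc)$ with rational values. Furthermore, $\sup_{t\in\R}\|\Phi_t(U_0)\|_{H^s}<\infty$ for every $s\ge0$.
\end{thm}

\subsection{Optimality of the class of targets}

\begin{thm}[Non-symmetric targets]\label{thm:conv}
Suppose that $\Oc$ is not Hermitian symmetric. Then \eqref{HWM} has a solution $U\in C^\infty(\R\times\T;\Oc)$, which is a trigonometric polynomial in $\theta$, such that
\[
\liminf_{t\to+\infty}\|U(t)-U(0)\|_{L^2}>0 .
\]
\end{thm}

\begin{cor}
All global weak solutions with values in an adjoint orbit $\Oc$ are almost periodic if and only if $\Oc$ is Hermitian symmetric.
\end{cor}

\begin{remarks*}
1) For semisimple $\kf$, the equation decouples along the simple factors. Hence Theorems \ref{thm:gwp}, \ref{thm:ap} and \ref{thm:rat} hold for all Hermitian symmetric spaces of compact type, and the corollary holds for all generalized flag manifolds.

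2) We do not decide whether well-posedness in $H^{1/2}$ alone can hold on a non-symmetric orbit. Global weak solutions exist there by Lemma \ref{lem:exist}.
\end{remarks*}

\section{Road map and remarks}

The method of \cite{GL3} depends on self-adjointness. There $S\eu^{itT_{U_0}}$ is an isometry, and a stability principle shows that it has no unitary part; see also \cite{GP}. Here $\eu^{-itL_{U_0}}$ is not unitary, and it is unbounded in $t$ even for constant $U_0$. So the explicit formula gives no a priori estimate, and we argue in the opposite order.

First, we prove the formula directly for weak solutions (Sections \ref{sec:spec} and \ref{sec:lax}). For real $\lambda>1$ the symbol $p_\lambda(U)$ is positive. Its Wiener--Hopf factor is then bounded and lies in $H^{1/2}$, so it can be used to build test functions. In this way \eqref{laxintro} becomes a triangular system of linear differential equations, which we solve. This gives uniqueness, and uniqueness together with time reversal gives energy conservation (Section \ref{sec:gwp}).

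Second, we use the boundedness of $U(t)$ as a substitute for unitarity. It excludes the eigenvalues that would obstruct smoothness. Together with the countability of $\sigma(L_{U_0})$ and a theorem of Loomis, it also gives almost periodicity (Section \ref{sec:ap}).

Theorem \ref{thm:conv} comes from a three-wave decay instability of plane waves (Section \ref{sec:conv}).

Several ingredients are classical. The factorization of positive symbols is that of Wiener and Masani \cite{WM}, and the use of Hankel operators to control the factors is standard \cite{Pe}. Splitting an equation such as \eqref{laxintro} by factorization is familiar from twistor methods, as in \cite{Wa}. The generating function of the moments $M_{n,k}$ below is a determining function in the sense of Pincus \cite{Pi}. The shape of the explicit formula, the commutator with $S^*$, and the finite-dimensional reduction for rational data follow \cite{GL2,GL3}.

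\section{Notation and preliminaries}

\subsection{Toeplitz operators}
Let $\As$ be the algebra of matrix-valued functions in $H^{1/2}\cap L^\infty$. We say that $\varphi_j\to\varphi$ \emph{boundedly} if $(\varphi_j)$ is bounded in $\As$ and converges in $L^2$. This notion is stable under products and adjoints. It implies weak convergence in $H^{1/2}$ and strong operator convergence $T_{\varphi_j}\to T_\varphi$.

We write $H_af=(1-\Pi)(af)$ for the Hankel operator on vector-valued $f\in L^2_+$. The following identities are standard \cite{Pe}:
\begin{equation}\label{toep}
S^*T_aS=T_a,\qquad T_{ac}-T_aT_c=H_{a^*}^*H_c,\qquad \|H_a\|_{\mathrm{HS}}^2=\sum_{n<0}|n|\,|\wh a_n|^2 .
\end{equation}
Thus $T_{ac}-T_aT_c$ is compact for $a,c\in\As$. By Kronecker's theorem it has finite rank for rational symbols. For smooth symbols it is \emph{smoothing}, meaning that it is bounded from $H^{-s}$ to $H^s$ for all $s$. Toeplitz operators act on matrix-valued functions column by column.

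\subsection{Weak solutions}
In Fourier variables, \eqref{HWM} reads
\begin{equation}\label{fourier}
\frac{d}{dt}\wh U_k=-\frac i2\sum_{n\in\Z}\big(|n|-|k-n|\big)\,\wh U_{k-n}\wh U_n .
\end{equation}
The coefficients are bounded by $|k|$. Hence the mean is conserved and each $\wh U_k$ is uniformly Lipschitz in time. Also, a limit in $C(I;L^2)$ of weak solutions with uniformly bounded energy is a weak solution.

Let $\langle A,B\rangle=\frac1{2\pi}\int_\T\tr(AB)$, extended to $H^{-1/2}\times H^{1/2}$. For $U\in H^{1/2}(\T;\Oc)$ and $\varphi\in\As$, put
\[
\Ns(U;\varphi)=-\frac i2\big\langle|D|U,[\varphi,U]\big\rangle .
\]
Then $|\Ns(U;\varphi)|\le C\|\varphi\|_\As$ with $C$ depending on a bound for $E[U]$. Moreover,
\begin{equation}\label{Ncont}
\Ns(U_j;\varphi_j)\to\Ns(U;\varphi)\quad\text{if $U_j\to U$ in $H^{1/2}(\T;\Oc)$ and $\varphi_j\to\varphi$ boundedly.}
\end{equation}
Every weak solution satisfies
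\begin{equation}\label{weak}
\langle U(t)-U(s),\varphi\rangle=\int_s^t\Ns(U(\tau);\varphi)\,d\tau\qquad\text{for all }\varphi\in\As .
\end{equation}
For trigonometric polynomials this is \eqref{fourier}, and the general case follows by taking Fej\'er means.

We shall also use that $C^\infty(\T;\Oc)$ is dense in $H^{1/2}(\T;\Oc)$. This holds for every compact target manifold without boundary \cite{BN}.

\section{Spectral analysis of the Toeplitz pencil}\label{sec:spec}

In Sections \ref{sec:spec}--\ref{sec:ap}, the orbit $\Oc$ is Hermitian symmetric unless stated otherwise. On the eigenspaces of $U\in\Oc$ for the eigenvalues $2,0,-2$, the matrix $p_\lambda(U)$ acts as
\begin{equation}\label{eigs}
(\lambda-1)^2,\qquad\lambda^2-1,\qquad(\lambda+1)^2 .
\end{equation}

\subsection{The operator $L_U$}

\begin{lem}\label{lem:L}
Let $U\in H^{1/2}(\T;\Oc)$, $L=L_U$ and $b=b_U$.
\begin{enumerate}
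\item[(i)] We have $\|L\|\le3$. The operator $(L^2-1)^2$ is compact, and it has finite rank if $U$ is rational. In particular, $\sigma(L)$ is countable.
\item[(ii)] We have $[S^*,L]=b\,\iota^*$.
\item[(iii)] If $v\in\Hs$ and $\iota^*(S^*)^nv=\iota^*(S^*)^nLv=0$ for all $n\ge0$, then $v=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Pointwise, $\Lm(U)$ is unitarily equivalent to a direct sum of $2\times2$ blocks. These have norm at most $\sqrt6$, and their characteristic polynomials are listed in \eqref{eigs}. Hence $(\Lm(U)^2-1)^2=0$, and the claims follow from \eqref{toep}.

(ii) By \eqref{toep}, $[S^*,L]=S^*L(1-SS^*)$, where $1-SS^*$ is the projection onto the constants $(\xi,\xi')$. Since $L(0,\xi')=(\xi',0)$ is annihilated by $S^*$, only $S^*L\iota\iota^*$ remains.

(iii) Write $v=(x,y)$. The first condition gives $x=0$. Then $Lv=(y,0)$, and the second condition gives $y=0$.
\end{proof}

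\subsection{Factorization}
For real $\lambda>1$, the symbol $p=p_\lambda(U)$ satisfies $(\lambda-1)^2\le p\le(\lambda+1)^2$. So we can define matrix-valued functions in $L^2_+$ by
\[
F^{(n)}[U]=T_p^{-1}(z^n1)\quad(n\ge0),\qquad F[U]=F^{(0)}[U].
\]

\begin{lem}\label{lem:fact}
Fix $\lambda>1$ and $n\ge0$. Then $F^{(n)}[U]\in\As$, with norm bounded on sets of bounded energy. If $U_j\to U$ boundedly in $H^{1/2}(\T;\Oc)$, then $F^{(n)}[U_j]\to F^{(n)}[U]$ boundedly.
\end{lem}

\begin{proof}
Let $F=F[U]$ and $G=pF$, so that $\Pi G=1$. The integrable function $F^*pF=F^*G$ is Hermitian and has no positive frequencies. It is therefore constant:
\[
F^*pF=F^*G=m,\qquad m:=\wh F_0 .
\]
As $m$ is the compression of $T_p^{-1}$ to the constants, we have $(\lambda+1)^{-2}\le m\le(\lambda-1)^{-2}$. It follows that $F$ and $G$ are bounded in $L^\infty$ in terms of $\lambda$.

Since $F$ is analytic, $H_G=H_pT_F$. Taking Hilbert--Schmidt norms in \eqref{toep}, we obtain a bound for $G$ in $H^{1/2}$. The matrix $p^{-1}$ is a polynomial in $U$ with constant coefficients, so $F=p^{-1}G$ is bounded in $\As$.

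Next, $Gm^{-1}F^*=1$, and multiplication by $G$ preserves the functions with negative frequencies. Hence
\[
T_p\big(F\,\Pi(z^nm^{-1}F^*)\big)=\Pi\big(G\,z^nm^{-1}F^*\big)=z^n1 .
\]
Thus $F^{(n)}$ is the product of $F$ with a polynomial of degree at most $n$ with bounded coefficients. This proves the bound. Convergence in $L^2$ holds because $T_{p_\lambda(U_j)}\to T_{p_\lambda(U)}$ strongly, with uniformly bounded inverses.
\end{proof}

We define the \emph{moments}
\[
M_{n,k}[U]=\iota^*(S^*)^{n-1}L_U^k\,b_U\qquad(n\ge1,\ k\ge0).
\]
They satisfy $M_{n,0}[U]=\wh U_n$ and $\|M_{n,k}[U]\|\le3^{k+1}$.

\begin{lem}\label{lem:real}
For $\lambda>3$ and $n\ge1$, the function $F=F[U]$ satisfies
\[
\wh F_n\wh F_0^{-1}=\sum_{k\ge0}M_{n,k}[U]\,\lambda^{-k-1}.
\]
\end{lem}

\begin{proof}
Write $F\wh F_0^{-1}=1+Sx$. Since $T_pF$ is constant, applying $S^*T_p$ gives
\[
T_px=-S^*\Pi p=\lambda S^*\Pi U-\tfrac12S^*\Pi(U^2).
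\]
On the other hand, \eqref{pencil} shows that $(\lambda-L_U)(x_1,x_2)=(f_1,f_2)$ implies $T_px_1=\lambda f_1+f_2$. As $b_U=(S^*\Pi U,-\frac12S^*\Pi(U^2))$, we conclude that $x$ is the first component of $(\lambda-L_U)^{-1}b_U$. Now take the coefficient of $z^{n-1}$ and expand the resolvent.
\end{proof}

\section{Lax structure and the explicit formula}\label{sec:lax}

\subsection{The algebraic identity}
A prime denotes $\pt_\theta$.

\begin{lem}\label{lem:alg}
Let $U\in C^\infty(\T;\Oc)$ and $p=p_\lambda(U)$. Put $\dot U=-\frac i2[U,|D|U]$ and $\dot p=-\lambda\dot U+\frac12(\dot UU+U\dot U)$. Then
\[
\dot p+\lambda p'=-U_-'\,p-p\,U_+' .
\]
\end{lem}

\begin{proof}
The tangent vector $U'$ has the form $[U,X]$ with $X\in\gf$. The second identity in \eqref{cubic} and the derivative of the first one give
\[
U^2U'-2UU'U+U'U^2=4U',\qquad U^2U'+UU'U+U'U^2=4U' .
\]
Hence $U^2U'+U'U^2=4U'$, and therefore
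\[
-\tfrac12(U'p+pU')=-\lambda^2U'+\tfrac\lambda2(U'U+UU')=\lambda p' .
\]
Since $p$ is a polynomial in $U$, we also have $\dot p=[\frac i2|D|U,p]$. Add these two identities and use $\frac12(U'\pm i|D|U)=U'_\pm$.
\end{proof}

\subsection{Evolution of the factor}

\begin{prop}\label{prop:F}
Let $U$ be a weak solution on $I$, let $\lambda>1$, and set $F(t)=F[U(t)]$. For every $n\ge0$, we have $\wh F_n\in C^1(I)$ and
\begin{equation}\label{Fode}
\frac d{dt}\wh F_n=-in\lambda\wh F_n+i\sum_{j=1}^nj\,\wh U_j\wh F_{n-j}.
\end{equation}
\end{prop}

\begin{proof}
Fix $n$ and a constant matrix $X$. Denote the right-hand side of \eqref{Fode}, as a function on $H^{1/2}(\T;\Oc)$, by $\mathcal R[\,\cdot\,]$.

\medskip
\textbf{Step 1.} Let $V,W\in H^{1/2}(\T;\Oc)$. The resolvent identity gives
\[
F[W]-F[V]=-T_{p_\lambda(V)}^{-1}\Pi\big((p_\lambda(W)-p_\lambda(V))F[W]\big).
\]
By self-adjointness, the $n$-th Fourier coefficient of $T_{p_\lambda(V)}^{-1}\Pi Y$ is the mean of $F^{(n)}[V]^*Y$. Using $W^2-V^2=(W-V)W+V(W-V)$, we obtain
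\begin{equation}\label{diff}
\tr X\big(\wh F_n[W]-\wh F_n[V]\big)=\langle W-V,\varphi(V,W)\rangle ,
\end{equation}
where
\[
\varphi(V,W)=\lambda\chi-\tfrac12(W\chi+\chi V),\qquad\chi=F[W]\,X\,F^{(n)}[V]^* .
\]
By Lemma \ref{lem:fact}, $\varphi(V,W)$ is bounded in $\As$ on sets of bounded energy and is continuous for bounded convergence.

\medskip
\textbf{Step 2.} We claim that
\begin{equation}\label{fixedtime}
\Ns(V;\varphi(V,V))=\tr X\mathcal R[V]\qquad\text{for all }V\in H^{1/2}(\T;\Oc).
\end{equation}
By density and \eqref{Ncont}, we may assume that $V$ is smooth. Let $p,\dot V,\dot p$ be as in Lemma \ref{lem:alg}, let $F=F[V]$, and put $\dot F=-T_p^{-1}\Pi(\dot pF)$. The computation in Step 1 shows that
\[
\tr X\wh{(\dot F)}_n=\langle\dot V,\varphi(V,V)\rangle=\Ns(V;\varphi(V,V)).
\]
Differentiating $F(\cdot+h)=T_{p(\cdot+h)}^{-1}1$ in $h$ shows that $F'=-T_p^{-1}\Pi(p'F)$ in $L^2_+$. Lemma \ref{lem:alg} now yields
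\[
T_p(\dot F+\lambda F')=\Pi(V_-'\,pF)+T_p(V_+'F).
\]
The first term on the right vanishes, because $pF$ has no positive frequencies. Thus $\dot F=-\lambda F'+V_+'F$, and the $n$-th coefficient of this function is $\mathcal R[V]$.

\medskip
\textbf{Step 3.} Let $f(t)=\tr X\wh F_n[U(t)]$. By \eqref{diff} and \eqref{weak},
\[
f(t)-f(s)=-\frac i2\int_s^t\big\langle|D|U(\tau),\,[\varphi(U(s),U(t)),U(\tau)]\big\rangle\,d\tau .
\]
So $f$ is locally Lipschitz. The map $U:I\to H^{1/2}$ is weakly continuous and locally bounded, hence locally Bochner integrable. Let $s$ be one of its Lebesgue points. Replacing $|D|U(\tau)$ by $|D|U(s)$ changes the integral by $o(|t-s|)$. As $t,\tau\to s$, the commutator converges weakly in $H^{1/2}$ to $[\varphi(U(s),U(s)),U(s)]$. By \eqref{fixedtime}, we get $\frac{df}{dt}(s)=\tr X\mathcal R[U(s)]$ for almost every $s$. The right-hand side is continuous in $s$, which completes the proof.
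\end{proof}

\subsection{The explicit formula}
A \emph{word} is a monomial in two noncommuting variables.

\begin{thm}\label{thm:words}
Let $U$ be a weak solution on $I\ni0$ with $U(0)=U_0$. Put
\[
L=L_{U_0},\qquad A_t=\eu^{-itL}S^*,\qquad b_t=\eu^{-itL}b_{U_0}.
\]
Then, for every word $w$ and all $t\in I$,
\begin{equation}\label{words}
\iota^*\,w(S^*,L_{U(t)})\,b_{U(t)}=\iota^*\,w(A_t,L)\,b_t .
\end{equation}
In particular, $\wh U_n(t)=\iota^*A_t^nL\iota$ for $n\ge0$.
\end{thm}

\begin{proof}
\textbf{Step 1.} By \eqref{Fode}, $\wh F_0$ is constant in time. Multiply \eqref{Fode} on the right by $\wh F_0^{-1}$, integrate in time, insert Lemma \ref{lem:real}, and compare powers of $\lambda>3$. We find that $M_{n,k}(t)=M_{n,k}[U(t)]$ solves
\begin{equation}\label{hier}
\frac d{dt}M_{n,k}=-inM_{n,k+1}+i\sum_{j=1}^{n-1}j\,M_{j,0}M_{n-j,k}.
\end{equation}

\medskip
\textbf{Step 2.} Let $\widetilde M_{n,k}=\iota^*A_t^{n-1}L^kb_t$. Lemma \ref{lem:L}(ii) gives
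\begin{equation}\label{comm}
[A_t,L]=b_t\iota^* .
\end{equation}
Since $\pt_tA_t=-iLA_t$ and $\pt_tb_t=-iLb_t$, we obtain by moving $L$ to the right
\[
\frac d{dt}\widetilde M_{n,k}=-i\sum_{l=0}^{n-1}\iota^*A_t^lLA_t^{n-1-l}L^kb_t
=-i\sum_{l=0}^{n-1}\Big(\widetilde M_{n,k+1}-\sum_{j=l+1}^{n-1}\widetilde M_{j,0}\widetilde M_{n-j,k}\Big).
\]
So $\widetilde M$ solves \eqref{hier} too, with the same initial values.

\medskip
\textbf{Step 3.} We show $M_{n,k}=\widetilde M_{n,k}$ by induction on $n$. If this holds below $n$, the differences $\delta_k=M_{n,k}-\widetilde M_{n,k}$ satisfy $\pt_t\delta_k=-in\delta_{k+1}$ and $\delta_k(0)=0$. On compact time intervals we have $\|\delta_k\|\le C3^k$. Integrating $l$ times gives $\|\delta_k(t)\|\le C3^k(3n|t|)^l/l!$, so $\delta_k=0$.

Finally, repeated use of \eqref{comm} expresses the right-hand side of \eqref{words} as a polynomial in the $\widetilde M_{n,k}$. By Lemma \ref{lem:L}(ii), the left-hand side is the same polynomial in the $M_{n,k}$. The formula for $\wh U_n$ follows from $b_t=A_tL\iota$ if $n\ge1$, and from conservation of the mean if $n=0$.
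\end{proof}

\section{Global well-posedness in $H^{1/2}$}\label{sec:gwp}

\subsection{Construction of the flow}

\begin{lem}\label{lem:exist}
Let $\Oc$ be any adjoint orbit and $U_0\in H^{1/2}(\T;\Oc)$. There is a weak solution on $\R$ with $U(0)=U_0$ and $E[U(t)]\le E[U_0]$ for all $t$.
\end{lem}

\begin{proof}
Let $D_N$ be the Fourier multiplier $\min(|n|,N)$. Then $D_N-N$ is convolution with a real trigonometric polynomial. Hence
\[
\pt_tU^N=-\tfrac i2[U^N,D_NU^N]=\big[\tfrac i2(D_N-N)U^N,\,U^N\big],\qquad U^N(0)=U_0,
\]
is an ordinary differential equation in $L^\infty(\T;i\kf)$. The first entry of the last bracket is continuous and $\kf$-valued. So $U^N(t)$ is pointwise $K$-conjugate to $U_0$, and the solution is global.

The quantity $\langle D_NU^N,U^N\rangle$ is conserved, which gives
\[
\sum_n\min(|n|,N)\,|\wh U^N_n(t)|^2\le2E[U_0].
\]
In particular, $\sum_{|n|\ge J}|\wh U_n^N(t)|^2\le2E[U_0]/J$ for $J\le N$. Moreover, \eqref{fourier} holds with $\min(|\cdot|,N)$ in place of $|\cdot|$, and its coefficients are still bounded by $|k|$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $L^2$, locally uniformly in time. The limit takes values in $\Oc$ and solves \eqref{fourier}. The energy inequality follows from Fatou's lemma.
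\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gwp}, except (iv) and (v), and of Theorem \ref{thm:ef}]
Existence is Lemma \ref{lem:exist}. Since $\wh U_{-n}=\wh U_n^*$, Theorem \ref{thm:words} gives both uniqueness and the explicit formula. Uniqueness implies the group property. Applying the energy inequality twice, we get
\[
E[U_0]=E[\Phi_{-t}(\Phi_t(U_0))]\le E[\Phi_t(U_0)]\le E[U_0].
\]
Together with the conservation of the mean, this proves (ii).

Let $t_j\to t$ and $U_{0,j}\to U_0$ in $H^{1/2}$. The operators $L_{U_{0,j}}$ are uniformly bounded and converge strongly to $L_{U_0}$. By the explicit formula, each Fourier coefficient of $\Phi_{t_j}(U_{0,j})$ converges to that of $\Phi_t(U_0)$. The energies converge by (ii). So the convergence is strong in $H^{1/2}$, which is (i).
\end{proof}

\subsection{Rational data}
Let $\Vs(U)$ be the linear span of the vectors $w(S^*,L_U)b_U\xi$, where $w$ is a word and $\xi\in\C^d$. Put $N(U)=\dim\Vs(U)$. By Lemma \ref{lem:L}(iii), $N(U)$ is the rank of the infinite block matrix
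\begin{equation}\label{hankel}
\big(\iota^*\,w_1(S^*,L_U)\,w_2(S^*,L_U)\,b_U\big)_{w_1,w_2}.
\end{equation}
In particular, $N$ is lower semicontinuous for bounded convergence. The next lemma proves Theorem \ref{thm:gwp}(iv).

\begin{lem}\label{lem:N}
A map $U\in H^{1/2}(\T;\Oc)$ is rational if and only if $N(U)<\infty$. Moreover, $N(\Phi_t(U))=N(U)$ for all $t$.
\end{lem}

\begin{proof}
If $N(U)<\infty$, then $U_+(z)=z\iota^*(1-zS^*)^{-1}b_U$ is rational, and so is $U$. Conversely, let $U$ be rational. The span $\Vs_0$ of the vectors $(S^*)^nb_U\xi$ is finite-dimensional by Kronecker's theorem. Lemma \ref{lem:L}(ii) shows that $\Vs(U)=\sum_{k\ge0}L_U^k\Vs_0$. By Lemma \ref{lem:L}(i), $L_U$ is annihilated by a nonzero polynomial, so this sum is finite-dimensional.

If $\Vs(U)$ is finite-dimensional, it is invariant under $\eu^{-itL_U}$. Then \eqref{words} and \eqref{hankel} give $N(\Phi_t(U))\le N(U)$. The group property gives equality.
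\end{proof}

\subsection{Smooth data}
Let $\Hs^s$ be the Sobolev scale over $\Hs$, with $\|v\|_s^2=\sum_{n\ge0}(1+n)^{2s}|\wh v_n|^2$, and let $\Hs^\infty=\bigcap_s\Hs^s$.

\begin{proof}[Proof of Theorem \ref{thm:gwp}(v)]
Let $U_0$ be smooth. We keep the notation of Theorem \ref{thm:words}. The operator $L$ is bounded on every $\Hs^s$.

\medskip
\textbf{Step 1: Reduction to a Fredholm problem.} The eigenspaces of $U_0(\theta)$ form complex vector bundles over $\T$, which are trivial. So $U_0=k\Lambda k^{-1}$ with a smooth map $k:\T\to\mathrm U(d)$. Multiplying one eigenvector by a power of $z$, we arrange that $\det k$ has winding number zero.

Then $T_k$, acting on both components of $\Hs$, is Fredholm of index zero. It is inverted by $T_{k^*}$ modulo smoothing operators, so the kernels of $T_k$ and $T_k^*$ consist of smooth functions. Adding an isomorphism between these kernels to $T_k$, we obtain an invertible operator $Q$ such that $Q-T_k$ and $Q^{-1}-T_{k^*}$ are smoothing. By \eqref{toep}, both $Q^{-1}LQ-\Lm(\Lambda)$ and $Q^{-1}S^*Q-S^*$ are smoothing. Duhamel's formula now gives
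\[
A_t=A_t^0+W_t,\qquad A^0_t=Q\,\eu^{-it\Lm(\Lambda)}S^*Q^{-1},
\]
where $W_t$ is smoothing and depends smoothly on $t$.

Since $(\Lm(\Lambda)^2-1)^2=0$, we have $\|\eu^{-int\Lm(\Lambda)}\|\le C(1+n|t|)$. Also $\|(S^*)^nv\|_s\le(1+n)^{-r}\|v\|_{s+r}$ for $s,r\ge0$. Thus for $|z|\le1$ the series
\[
R(t,z)=\sum_{n\ge0}z^n(A_t^0)^n
\]
converges as an operator $\Hs^{s+3}\to\Hs^s$, and it inverts $1-zA_t^0$ on $\Hs^\infty$. Each derivative in $t$ or $z$ costs one more Sobolev index. Hence $\mathcal C(t,z)=zR(t,z)W_t$ is a smooth family of bounded operators $\Hs\to\Hs^s$ on $\R\times\overline\D$, for every $s$, and it is holomorphic in $z\in\D$. We have
\[
1-zA_t=(1-zA_t^0)(1-\mathcal C(t,z)).
\]
It suffices to show that $1-\mathcal C(t,z)$ is invertible on $\Hs$ for all $(t,z)\in\R\times\overline\D$. Indeed, the explicit formula then gives
\[
\Pi U(t,z)=\iota^*(1-\mathcal C(t,z))^{-1}R(t,z)L\iota ,
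\]
first for small $z$ and then on $\D$, and the right-hand side is smooth on $\R\times\overline\D$.

\medskip
\textbf{Step 2: A left eigenvector.} Fix $t$ and suppose that invertibility fails. Let $z_0$ be a point of least modulus where it fails, so that $0<|z_0|\le1$. Since $\mathcal C(t,z_0)$ is compact, some $\eta\ne0$ is orthogonal to the range of $1-\mathcal C(t,z_0)$. The functional $\ell(v)=(R(t,z_0)v\,|\,\eta)_{\Hs}$ is bounded on $\Hs^3$, is nonzero, and satisfies
\[
\ell=z_0\,\ell A_t .
\]
We claim that $\ell L^jb_t\neq0$ for some $j\ge0$. Otherwise \eqref{comm} gives $\ell L^jA_t=\ell A_tL^j$, and hence $\ell L^j=z_0\,\ell L^jA_t$, for all $j$. Summing the exponential series, we get
\[
\ell\,\eu^{-i\tau L}=z_0\,\ell\,\eu^{-i(\tau+t)L}S^*\qquad\text{for all }\tau\in\R .
\]
By iteration, $\ell=z_0^n\,\ell\,\eu^{-intL}(S^*)^n$ for all $n$. So $\ell$ vanishes on polynomials, which contradicts $\ell\ne0$. We may therefore fix $x=L^jb_t\xi\in\Hs^\infty$ with $\ell(x)\ne0$.

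\medskip
\textbf{Step 3: Contradiction.} For $|z|<|z_0|$, let $y(z)=(1-\mathcal C(t,z))^{-1}R(t,z)x$. Then
\[
y(z)=R(t,z)x+\mathcal C(t,z)y(z)\in\Hs^\infty,\qquad(1-zA_t)y(z)=x .
\]
The second identity gives $(1-\rho)\,\ell(y(\rho z_0))=\ell(x)$ for $0<\rho<1$. Hence $\|y(\rho z_0)\|_3\ge c/(1-\rho)$ with $c>0$. By the first identity and compactness, $y(\rho z_0)/\|y(\rho z_0)\|_3$ converges in $\Hs^3$ to some $v\ne0$ along a sequence $\rho\to1$.

The common kernel in $\Hs$ of all the maps $\iota^*w(A_t,L)$ is closed and invariant under $A_t$ and $L$. It is thus invariant under $S^*=\eu^{itL}A_t$, and it is trivial by Lemma \ref{lem:L}(iii). Choose a word $w$ with $\iota^*w(A_t,L)v\ne0$. The function $h(z)=\iota^*w(A_t,L)y(z)$ is holomorphic for $|z|<|z_0|$ and satisfies
\[
\limsup_{\rho\to1}\,(1-\rho)\,|h(\rho z_0)|>0 .
\]
However, by \eqref{words} its $n$-th Taylor coefficient equals
\[
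\iota^*w(A_t,L)A_t^nL^jb_t\xi=\iota^*w(S^*,L_{U(t)})\,(S^*)^n\,L_{U(t)}^jb_{U(t)}\xi .
\]
This tends to zero, since $(S^*)^n\to0$ strongly on $\Hs$. As $|z_0|\le1$, it follows that $(1-\rho)h(\rho z_0)\to0$, a contradiction.
\end{proof}

\section{Almost periodicity}\label{sec:ap}

\subsection{Preliminaries}
The Carleman transform of a bounded function $f:\R\to\C$ is
\[
\int_0^\infty\eu^{i\zeta t}f(t)\,dt\quad(\operatorname{Im}\zeta>0),\qquad-\int_{-\infty}^0\eu^{i\zeta t}f(t)\,dt\quad(\operatorname{Im}\zeta<0).
\]
\emph{Loomis' theorem} (\cite{Lo}; see also \cite[Chapter 4]{ABHN}) states the following. If $f$ is bounded and uniformly continuous, and its Carleman transform extends holomorphically across $\R$ outside a closed countable set, then $f$ is almost periodic.

We also use two standard facts about an almost periodic function with values in a Banach space. Its translates are relatively compact for uniform convergence. It is a uniform limit of trigonometric polynomials whose frequencies are among its own.

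\subsection{Proof of Theorem \ref{thm:ap}}
Let $U(t)=\Phi_t(U_0)$ and $L=L_{U_0}$.

\medskip
\textbf{Step 1.} Fix $n\ge1$ and let $f$ be a matrix entry of $\wh U_n$. It is bounded, and it is uniformly Lipschitz by \eqref{fourier}. By Lemma \ref{lem:L}(i), the set $Z$ of sums of $n$ elements of $\sigma(L)$ is compact and countable.

Let $\Gamma$ be a cycle surrounding $\sigma(L)$ in its $\eps$-neighborhood. Write each factor $\eu^{-itL}$ in the explicit formula as a Cauchy integral. This gives
\[
f(t)=\int_{\Gamma^n}\eu^{-it(\lambda_1+\dots+\lambda_n)}g(\lambda_1,\dots,\lambda_n)\,d\lambda_1\cdots d\lambda_n
\]
with $g$ holomorphic on $(\C\setminus\sigma(L))^n$. For $\operatorname{dist}(\zeta,Z)>n\eps$, put
\[
\widetilde f(\zeta)=\int_{\Gamma^n}\frac{i\,g(\lambda_1,\dots,\lambda_n)}{\zeta-\lambda_1-\dots-\lambda_n}\,d\lambda_1\cdots d\lambda_n .
\]
By Cauchy's theorem this does not depend on $\Gamma$. Letting $\eps\to0$, we obtain a holomorphic function on $\C\setminus Z$. For large $|\operatorname{Im}\zeta|$ it equals the Carleman transform of $f$. An open half-plane remains connected when $Z$ is removed, so the two functions agree on $\C\setminus(\R\cup Z)$.

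By Loomis' theorem, $f$ is almost periodic. Since $U$ is bounded in $H^{1/2}$, its Fourier series converges in $L^2$ uniformly in $t$. Hence $U$ is almost periodic with values in $L^2$.

\medskip
\textbf{Step 2.} Let $(t_j)$ be any sequence. Along a subsequence, $U(\cdot+t_j)\to V$ in $L^2$, uniformly on $\R$. The limit $V$ is a weak solution with $E[V(t)]\le E[U_0]$. By Theorem \ref{thm:gwp}, $V(t)=\Phi_t(V(0))$ has constant energy. Uniform convergence also gives
\begin{equation}\label{return}
\Phi_{-t_j}(V(0))=V(-t_j)\to U_0\quad\text{in }L^2 .
\end{equation}
Therefore $E[U_0]\le E[V(0)]$. So the two energies are equal, and $U(t_j)\to V(0)$ in $H^{1/2}$.

Thus the closure $\Omega$ of the trajectory is compact in $H^{1/2}$. On $\Omega$ the metrics of $L^2$ and $H^{1/2}$ are uniformly equivalent, and the theorem follows from Step 1. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:rat}}
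Let $N=N(U_0)<\infty$. Lemma \ref{lem:N} and lower semicontinuity give $N(V)\le N$ for $V\in\Omega$, and \eqref{return} gives the reverse inequality. So all elements of $\Omega$ are rational, with $N(V)=N$.

Fix $V\in\Omega$ and an invertible $N\times N$ minor of \eqref{hankel} at $V$. For $W\in\Omega$ near $V$, the same minor is invertible, and its columns determine a basis of $\Vs(W)$. By Cramer's rule, the matrices of $S^*|_{\Vs(W)}$, $b_W$ and $\iota^*|_{\Vs(W)}$ in this basis depend continuously on $W$. The spectral radius of $S^*|_{\Vs(V)}$ is less than one, because $(S^*)^n\to0$ strongly. Hence there are $C>0$ and $\rho<1$ such that
\[
|\wh W_n|=|\iota^*(S^*)^{n-1}b_W|\le C\rho^n\qquad(n\ge1)
\]
for all $W\in\Omega$ near $V$. By compactness such a bound holds on all of $\Omega$. This proves the Sobolev bounds.

By the explicit formula, each entry of $\wh U_n(t)$, $n\ge0$, is a finite sum of terms $c\,t^j\eu^{-i\mu t}$. Here $\mu$ lies in the additive group generated by the eigenvalues of $L|_{\Vs(U_0)}$. Since $\wh U_n$ is bounded on $\R$, only terms with $j=0$ and $\mu\in\R$ occur. So the frequencies of $U$ lie in a finitely generated subgroup of $\R$. Let $\omega_1,\dots,\omega_r$ be a basis of this subgroup.

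Then $U(t)$ is a uniform limit in $H^{1/2}$ of functions $\mathbf G_j(t\omega)$, where the $\mathbf G_j$ are trigonometric polynomials on $\T^r$. As $\R\omega$ is dense in $\T^r$, the $\mathbf G_j$ converge uniformly to a continuous map $\mathbf G:\T^r\to\Omega$. \hfill$\Box$

\section{Non-symmetric targets}\label{sec:conv}

We now prove Theorem \ref{thm:conv}. Choose a maximal abelian subspace $\mathfrak a\subset i\kf$ containing $\Lambda$, and order the roots so that positive roots are nonnegative on $\Lambda$. Let $\gf_\mu$ denote the root spaces and $\gamma$ the highest root.

\medskip
\textbf{Step 1: Three interacting roots.} We claim that $\gamma=\alpha+\beta$ for two roots with $\alpha(\Lambda)>0$ and $\beta(\Lambda)>0$.

Let $\mathfrak n=\bigoplus_{\mu(\Lambda)>0}\gf_\mu$. By hypothesis, some root $\mu$ satisfies $0<\mu(\Lambda)<\gamma(\Lambda)$. One can pass from $\mu$ to $\gamma$ through a chain of roots by adding one simple root at a time. At least one of these simple roots is positive on $\Lambda$. Hence $[\mathfrak n,\mathfrak n]\ne0$. This space is invariant under the Borel subalgebra, so it contains the highest weight space $\gf_\gamma$. The claim follows.

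Let $e\in\gf_\gamma$, $f=e^*$ and $h=[e,f]$ form a standard $\mathfrak{sl}_2$-triple. Neither $\alpha+\gamma$ nor $-\beta-\gamma$ is a root. So $\mathcal W=\gf_\alpha\oplus\gf_{-\beta}$ is the two-dimensional irreducible module of this triple.

Put $c=\gamma(\Lambda)/2$, so that $\Lambda-ch$ commutes with the triple. Rotating $h$ by an angle $\phi$ shows that
\[
V_*=\Lambda_*+\eps(e+f)\in\Oc,\qquad\text{where}\quad\Lambda_*=\Lambda-c(1-\cos\phi)h,\quad\eps=c\sin\phi .
\]
We fix $\phi>0$ so small that $\eps$, $a_1=\alpha(\Lambda_*)$ and $a_2=\beta(\Lambda_*)$ are positive.

\medskip
\textbf{Step 2: A finite-dimensional reduction.} Choose positive rational numbers $u,v$ with $u/v$ so close to $a_2/a_1$ that
\begin{equation}\label{disc}
(a_1u-a_2v)^2<4\eps^2uv .
\end{equation}
The roots $\alpha$ and $\beta$ are linearly independent. So there is $X\in\mathfrak a$, on which all roots take rational values, with
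\[
\alpha(X)=2u+v,\qquad\beta(X)=-u .
\]
Multiplying $u,v,X$ by a common positive integer, we may assume that all roots are integers on $X$. Put $r=\gamma(X)=u+v$.

Let $\mathcal D$ be the linear map on $\gf$ which vanishes on $\mathfrak a$ and equals $|\mu(X)|$ on $\gf_\mu$. It preserves $i\kf$ and commutes with conjugation by $\exp(i\mathfrak a)$. On the compact manifold $\Oc$, consider the equation
\begin{equation}\label{ode}
\frac{dV}{dt}=-\frac i2\,[V,\mathcal DV+r\Lambda_*].
\end{equation}
For a solution $V$, define
\[
U(t,\theta)=k(t,\theta)V(t)k(t,\theta)^{-1},\qquad k(t,\theta)=\exp\big(i\theta X-\tfrac i2rt\Lambda_*\big).
\]
Then $U$ is smooth, takes values in $\Oc$, and is a trigonometric polynomial in $\theta$. We have $|D|U=k(\mathcal DV)k^{-1}$, and the time derivative of $k$ cancels the term $r\Lambda_*$ in \eqref{ode}. Hence $U$ solves \eqref{HWM} on $\R\times\T$.

\medskip
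\textbf{Step 3: Instability.} Since $\mathcal DV_*+r\Lambda_*=rV_*$, the point $V_*$ is an equilibrium of \eqref{ode}. The complexified linearization there is
\[
Y\mapsto-\frac i2\,[V_*,(\mathcal D-r)Y].
\]
It preserves $\mathcal W$. In a basis $x,[f,x]$ with $x\in\gf_\alpha$, its matrix on $\mathcal W$ is
\[
-\frac i2\begin{pmatrix}a_1&\eps\\ \eps&-a_2\end{pmatrix}\begin{pmatrix}u&0\\0&-v\end{pmatrix}
=-\frac i2\begin{pmatrix}a_1u&-\eps v\\ \eps u&a_2v\end{pmatrix}.
\]
By \eqref{disc}, the last real matrix has two non-real conjugate eigenvalues. So the linearization has an eigenvalue with negative real part. The eigenvector lies in the range of $[V_*,\cdot\,]$, which is the complexified tangent space of $\Oc$ at $V_*$. By the stable manifold theorem, \eqref{ode} has a nonconstant solution in $\Oc$ with $V(t)\to V_*$ as $t\to+\infty$.

The corresponding $U(t)$ approaches, in $L^2$, the compact set of maps
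\[
\theta\mapsto\eu^{i\theta X}\,k_0V_*k_0^{-1}\,\eu^{-i\theta X},\qquad k_0\in\exp(i\mathfrak a).
\]
All points $k_0V_*k_0^{-1}$ are equilibria of \eqref{ode}, while $V(0)$ is not. Thus $U(0)$ lies outside this compact set, and $\liminf_{t\to+\infty}\|U(t)-U(0)\|_{L^2}>0$. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{ABHN} W. Arendt, C. J. K. Batty, M. Hieber and F. Neubrander, \emph{Vector-valued Laplace Transforms and Cauchy Problems}, 2nd ed., Birkh\"auser, 2011.

\bibitem{BN} H. Brezis and L. Nirenberg, \emph{Degree theory and BMO. Part I: Compact manifolds without boundaries}, Selecta Math. 1 (1995).

\bibitem{FK} A. P. Fordy and P. P. Kulish, \emph{Nonlinear Schr\"odinger equations and simple Lie algebras}, Comm. Math. Phys. 89 (1983).

\bibitem{Ge} P. G\'erard, \emph{An explicit formula for the Benjamin--Ono equation}, Tunis. J. Math. 5 (2023).

\bibitem{GL1} P. G\'erard and E. Lenzmann, \emph{A Lax pair structure for the half-wave maps equation}, Lett. Math. Phys. 108 (2018).

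\bibitem{GL2} P. G\'erard and E. Lenzmann, \emph{Global well-posedness and soliton resolution for the half-wave maps equation with rational data}, arXiv:2412.03351.

\bibitem{GL3} P. G\'erard and E. Lenzmann, \emph{The half-wave maps equation on $\T$: Global well-posedness in $H^{1/2}$ and almost periodicity}, arXiv:2602.20895.

\bibitem{GL4} P. G\'erard and E. Lenzmann, \emph{The half-wave maps equation on the real line: Global well-posedness in energy space and soliton resolution}, arXiv:2612.31120.

\bibitem{GP} P. G\'erard and A. Pushnitski, \emph{Singularity formation in integrable PDE: a spectral-theoretic perspective}, arXiv:2612.26509.

\bibitem{He} S. Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.

\bibitem{LS} E. Lenzmann and A. Schikorra, \emph{On energy-critical half-wave maps into $\mathbb S^2$}, Invent. Math. 213 (2018).

\bibitem{Lo} L. H. Loomis, \emph{The spectral characterization of a class of almost periodic functions}, Ann. of Math. 72 (1960).

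\bibitem{Pe} V. V. Peller, \emph{Hankel Operators and Their Applications}, Springer, 2003.

\bibitem{Pi} J. D. Pincus, \emph{Commutators and systems of singular integral equations. I}, Acta Math. 121 (1968).

\bibitem{Sa} I. Satake, \emph{Holomorphic imbeddings of symmetric domains into a Siegel space}, Amer. J. Math. 87 (1965).

\bibitem{TT} F. Tang and S.-F. Tian, \emph{Sharp well-posedness and soliton resolution for the half-wave maps equation in $H^{1/2}_\bullet$}, arXiv:2610.36676.

\bibitem{Wa} R. S. Ward, \emph{Soliton solutions in an integrable chiral model in $2+1$ dimensions}, J. Math. Phys. 29 (1988).

\bibitem{WM} N. Wiener and P. Masani, \emph{The prediction theory of multivariate stochastic processes. I}, Acta Math. 98 (1957).

\bibitem{ZS} T. Zhou and M. Stone, \emph{Solitons in a continuous classical Haldane--Shastry spin chain}, Phys. Lett. A 379 (2015).

\end{thebibliography}

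\end{document}
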